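\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{frontmatter}
\title{The Brown-Halmos and Wiener Theorems\\
for the Toeplitz Algebra of an Abstract Hardy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

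\begin{abstract}
Let $X$ be a separable Banach function space over the unit circle on which the
Riesz projection is bounded, and let $\cT(X)$ be the Banach algebra generated
by all Toeplitz operators with $L^\infty$ symbols on the abstract Hardy space
$H[X]$. We prove that an operator belongs to $\cT(X)$ if and only if it is a
norm limit of operators of finite displacement rank and almost commutes with
the Toeplitz operators whose symbols have small mean oscillation. We deduce
that $\cT(X)$ is inverse closed, which appears to be new even for the classical
spaces $H^p$, $p\ne2$. Both results extend to the algebra of singular integral
operators with bounded measurable coefficients on a Carleson curve. We also
show that, up to a spatial isometry, this algebra is the same for all
Muckenhoupt weights.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $\T$ be the unit circle and let $\chi_k(t):=t^k$ for $t\in\T$, $k\in\Z$.
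The Cauchy singular integral of $h\in L^1$ and its Riesz projection are given by
\begin{equation}\label{eq:S}
(Sh)(x):=\frac{1}{\pi i}\,\mbox{p.v.}\int_\T\frac{h(y)}{y-x}\,dy,
\qquad Ph:=\frac{h+Sh}{2}.
\end{equation}
For a Banach function space $X$ over $\T$ (see Subsection~\ref{sub:BFS}), the
abstract Hardy space $H[X]$ consists of the functions in $X$ whose Fourier
coefficients with negative indices vanish. Thus $H[L^p]=H^p$. We write $\cB(E)$
for the algebra of bounded operators on a Banach space $E$, and $[A,B]:=AB-BA$.
If $P\in\cB(X)$, then each $a\in L^\infty$ generates the Toeplitz operator
\[
T_ah:=P(ah),\qquad h\in H[X].
\]

Brown and Halmos \cite{BH} proved that the Toeplitz operators on $H^2$ are
exactly the bounded solutions of $T_{\chi_{-1}}AT_{\chi_1}=A$. Their theorem was
carried over to $H^p$ (see \cite[Theorem~2.7]{BS06}) and, by Le\'snik \cite{L},
to pairs of rearrangement-invariant spaces. Karlovich and Shargorodsky \cite{KS}
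removed the rearrangement invariance. For a single space, their result requires
only that $X$ be separable and $P\in\cB(X)$. These will be our hypotheses too.

Products and inverses of Toeplitz operators are rarely Toeplitz operators, so
the spectral theory takes place in the \emph{Toeplitz algebra} $\cT(X)$, the
smallest closed subalgebra of $\cB(H[X])$ containing all $T_a$ with
$a\in L^\infty$. Two questions arise. How can one recognize its elements? Is it
\emph{inverse closed}, that is, does it contain $A^{-1}$ whenever it contains an
invertible operator $A$?

Necessary conditions for membership in $\cT(L^2)$ were found by Barr\'ia and
Halmos \cite{BaH} and Engli\v{s} \cite{E}; see \cite{Sa} for recent results on
particular operators. Descriptions of Toeplitz algebras are available on Bergman
and Fock spaces \cite{X,H}, and on Fock spaces they imply inverse closedness
\cite{H}. On $H^2$ inverse closedness is automatic, because $\cT(L^2)$ is a
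$C^*$-algebra. On $H^p$ with $p\ne2$, the results of this kind known to us
concern smaller algebras, such as the one generated by piecewise continuous
symbols, where a symbol calculus decides Fredholmness \cite{BK,BS06,RSS}. For
arbitrary bounded symbols, the presymbol of \cite{K02} gives necessary
conditions only. The classical formula $T_a^{-1}=T_{a_+^{-1}}T_{a_-^{-1}}$ does
not answer the question, since the Wiener-Hopf factors $a_\pm^{-1}$ may be
unbounded.

The aim of this paper is to answer both questions. Following \cite{KKM}, we call
the rank of $A-T_{\chi_{-1}}AT_{\chi_1}$ the \emph{displacement rank} of
$A\in\cB(H[X])$. The Brown-Halmos theorem describes the operators of
displacement rank zero. Let $\|\cdot\|_*$ be the BMO seminorm
(see \eqref{eq:BMO}).

\begin{theorem}[\`a la Brown-Halmos]\label{th:BH}
Let $X$ be a separable Banach function space over $\T$ such that $P\in\cB(X)$.
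An operator $A\in\cB(H[X])$ belongs to $\cT(X)$ if and only if
\begin{enumerate}
\item[{\rm(a)}] $A$ is a norm limit of operators of finite displacement rank, and
\item[{\rm(b)}]
$\sup\{\|[A,T_u]\| : \|u\|_{L^\infty}\le1,\ \|u\|_*\le\delta\}\to0$
as $\delta\to0$.
\end{enumerate}
\end{theorem}

The necessity of these conditions is the easy half. Note that the approximating
operators in (a) are not required to satisfy (b), and they need not belong to
$\cT(X)$.

\begin{theorem}[\`a la Wiener]\label{th:Wiener}
Let $X$ be as in Theorem~\ref{th:BH}, let $N\in\N$, and let
$A\in\cT(X)^{N\times N}$. If $A$ is invertible on $H[X]^N$, then
$A^{-1}\in\cT(X)^{N\times N}$. If $A$ is Fredholm, then there is
$R\in\cT(X)^{N\times N}$ such that $AR-I$ and $RA-I$ have finite rank.
\end{theorem}

We derive both theorems from a result on singular integral operators. Let
$\Gamma$ be a Carleson curve, let $S$ be defined by \eqref{eq:S} with $\Gamma$
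in place of $\T$, and let $X$ be a Banach function space over $\Gamma$ with
$S\in\cB(X)$. We identify bounded functions with multiplication operators and
denote by $Z$ the multiplication by the independent variable. Let $\cA(X)$ be
the closed subalgebra of $\cB(X)$ generated by $S$ and $L^\infty$. Put
\begin{gather*}
\cL(X):=\overline{\operatorname{span}}\,\{a,\ aSb : a,b\in L^\infty\},
\qquad
\cF(X):=\{A\in\cB(X) : [A,Z]\mbox{ has finite rank}\},\\
\omega_\delta(A):=\sup\{\|[A,u]\| : \|u\|_{L^\infty}\le1,\ \|u\|_*\le\delta\},
\qquad
\omega(A):=\lim_{\delta\to0}\omega_\delta(A).
\end{gather*}
All closures of sets of operators are taken in the operator norm.

\begin{theorem}\label{th:main}
Let $X$ be a separable Banach function space over a Carleson curve $\Gamma$
such that $S\in\cB(X)$. Then
\begin{equation}\label{eq:description}
\cA(X)=\cL(X)=\big\{A\in\overline{\cF(X)} : \omega(A)=0\big\}
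\end{equation}
and
\begin{equation}\label{eq:distance}
\tfrac12\,\omega(A)\le\dist(A,\cA(X))\le\omega(A)
\quad\mbox{for all}\quad A\in\overline{\cF(X)}.
\end{equation}
For every $N\in\N$, the algebra $\cA(X)^{N\times N}$ is inverse closed in
$\cB(X^N)$.
\end{theorem}

The right-hand side of \eqref{eq:description} does not involve $S$. This is why
$\cA(X)$ turns out to be insensitive to weights (Corollary~\ref{co:weight}).

Several ingredients come from earlier work. The stability of $\cF(X)$ under
inversion underlies the theories of displacement rank \cite{KKM} and of
integrable operators \cite{IIKS}. The idea of recognizing an algebra through
approximate commutation with slowly varying functions comes from the work of
Lange and Rabinovich on band-dominated operators (see \cite{RRS}) and of
\v{S}pakula and Tikuisis \cite{ST} on Roe algebras. There the underlying metric
space is given in advance. Our main task is to construct a suitable geometry from
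the operator itself. It is supplied by a BMO map from $\Gamma$ to the space of
positive definite matrices.

The paper is organized as follows. Section~\ref{sec:preliminaries} lists the
known results that we use. In Section~\ref{sec:consequences}, we estimate the
kernel of $[A,Z]$ for $A\in\cF(X)$ and show that $\omega(S)=0$.
Section~\ref{sec:weight} contains the construction of the BMO map just
mentioned. In Section~\ref{sec:proof}, we localize operators along this map and
prove Theorems~\ref{th:BH}--\ref{th:main}. Section~\ref{sec:applications} gives
applications to concrete spaces. It also shows that neither condition in
\eqref{eq:description} can be dropped and that inverse closedness may fail for
smaller classes of symbols.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Carleson curves and Banach function spaces}\label{sub:BFS}
By a curve $\Gamma\subset\C$ we mean a connected union of finitely many oriented
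rectifiable simple arcs, any two of which have at most endpoints in common. Let
$\mu$ be the length measure on $\Gamma$. The sets
$\Gamma(t,r):=\{x\in\Gamma:|x-t|<r\}$ with $t\in\Gamma$, $r>0$, are called
portions. One says that $\Gamma$ is a Carleson curve if
$\mu(\Gamma(t,r))\le C_\Gamma r$ for all portions. By connectedness,
$\mu(\Gamma(t,r))\ge r$ for $r\le\frac12\diam\Gamma$. Hence a Carleson curve is a
space of homogeneous type. For a measurable map $u$ from $\Gamma$ to a separable
metric space with metric $d$, in particular to $\C$, put
\begin{equation}\label{eq:BMO}
\|u\|_*:=\sup_\Delta\frac{1}{\mu(\Delta)^2}
\int_\Delta\int_\Delta d(u(x),u(y))\,d\mu(x)\,d\mu(y),
\end{equation}
where $\Delta$ runs over all portions. The indicator of a set $E$ is denoted
by $\I_E$.

Banach function spaces are understood as in \cite[Chap.~1]{BS88}. They are the
Banach lattices $X$ of measurable functions on $(\Gamma,\mu)$ that are order
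ideals, have the Fatou property, and satisfy $L^\infty\subset X\subset L^1$. The
associate space $X'$ is defined by the norm
$\|g\|_{X'}=\sup\{\int|gh|\,d\mu:\|h\|_X\le1\}$. A separable $X$ has absolutely
continuous norm. Consequently, the dominated convergence theorem holds in $X$,
the set $C(\Gamma)$ is dense in $X$, and $X^*=X'$
(see \cite[Chap.~1, Sections~3--5]{BS88}).

\subsection{Weighted $L^2$ spaces}
For a positive function $v$ on a Carleson curve, let
$[v]:=\sup_\Delta\mu(\Delta)^{-2}\int_\Delta v\,d\mu\int_\Delta v^{-1}\,d\mu$.
By David's theorem \cite{D}, $S$ is a Calder\'on-Zygmund operator on $\Gamma$, up
to a unimodular factor. Therefore its norm on $L^2(v\,d\mu)$ is bounded in terms
of $\Gamma$ and $[v]$ (see \cite[Chaps.~4--5]{BK} and \cite{AV}). The next lemma
is the theorem of Coifman, Rochberg, and Weiss \cite{CRW} in this setting. We
recall their argument.

\begin{lemma}\label{le:CRW}
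If $[v]\le K$ and $u\in L^\infty$, then the norm of $[S,u]$ on $L^2(v\,d\mu)$ is
at most $C(\Gamma,K)\|u\|_*$.
\end{lemma}
\begin{proof}
One may assume that $u$ is real and $\|u\|_*\le1$. The reverse H\"older and
John-Nirenberg inequalities give $\eps,K_1>0$, depending only on $\Gamma$ and
$K$, such that $[ve^{2su}]\le K_1$ for $-\eps\le s\le\eps$. So the entire
operator function $z\mapsto e^{zu}Se^{-zu}$ is bounded for $|z|\le\eps$ by a
constant depending only on $\Gamma$ and $K$. Its derivative at $0$ is $[u,S]$,
and Cauchy's estimate applies.
\qed
\end{proof}

By the Grothendieck-Krivine inequality \cite[Theorem~1.f.14]{LT}, a single
bounded operator on a Banach lattice forms an $\ell^2$-bounded family. Hence the
following is a special case of a theorem of Kalton, Lorist, and Weis.

\begin{theorem}[{\cite[Theorem~2.3.1]{KLW}}]\label{th:KLW}
Let $X$ be a Banach function space with absolutely continuous norm and let
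$T\in\cB(X)$. There is a constant $C$ such that for all $h_0,h_1\in X$ one can
find a measurable function $v:\Gamma\to[0,\infty)$ with
\[
\|h_0\|_{L^2(v\,d\mu)}\le C\|h_0\|_X,\qquad
\|h_1\|_X\le C\|h_1\|_{L^2(v\,d\mu)},
\]
and $\|Th\|_{L^2(v\,d\mu)}\le C\|h\|_{L^2(v\,d\mu)}$ for all
$h\in X\cap L^2(v\,d\mu)$.
\end{theorem}

\subsection{The space of positive definite matrices}\label{sub:matrices}
Let $(\cdot,\cdot)$ and $|\cdot|$ be the inner product and the norm in $\C^n$.
Denote by $\cE_n$ the set of positive definite $n\times n$ matrices with the
metric
\[
d(V,W):=\big\|\log(V^{-1/2}WV^{-1/2})\big\|_{\rm HS},
\]
where $\|\cdot\|_{\rm HS}$ is the Hilbert-Schmidt norm. This is the symmetric
space $GL_n(\C)/U(n)$. It is complete, simply connected, and nonpositively
curved, and its closed balls are compact. The maps $V\mapsto Y^*VY$ with
$Y\in GL_n(\C)$ form a transitive group of isometries, and the geodesics are the
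curves $s\mapsto Y^*e^{sH}Y$ with $H=H^*$ (see \cite[Chap.~6]{Bh}).

Along a geodesic, $(V^{\pm1}\xi,\xi)$ is a combination of real exponentials with
nonnegative coefficients. Hence the functions $V\mapsto|V^{\pm1/2}\xi|^2$ are
geodesically convex. The definition of $d$ also gives
\begin{equation}\label{eq:comparison}
|V^{\pm1/2}\xi|\le e^{d(V,W)/2}\,|W^{\pm1/2}\xi|,\qquad\xi\in\C^n.
\end{equation}

\begin{lemma}[{\cite[Proposition~6.1 and Theorem~6.3]{St}}]\label{le:barycenter}
Every $\cE_n$-valued random variable $V$ with $\E\,d(V,I)<\infty$ has a
barycenter $b(V)\in\cE_n$. It lies in each closed geodesically convex set that
contains $V$ almost surely. For two such variables on the same probability
space, $d(b(V),b(V'))\le\E\,d(V,V')$.
\end{lemma}

\begin{lemma}\label{le:cover}
There is a number $M=M(n)$ with the following property. For every $L\ge1$, the
space $\cE_n$ has a countable cover $\{U_\alpha\}$ by nonempty closed sets such
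that $D:=\sup_\alpha\diam U_\alpha<\infty$ and every open ball of radius $L$
meets at most $M$ of the sets. For every $R>0$, the indices can be painted in
finitely many colors so that $\dist(U_\alpha,U_\beta)\ge R$ whenever
$\alpha\ne\beta$ have the same color.
\end{lemma}
\begin{proof}
The first assertion says that $\cE_n$ has finite asymptotic dimension. Carlsson
and Goldfarb \cite{CG} proved this for the quotient of any connected Lie group by
a maximal compact subgroup (see also \cite{HP}).

Every set at distance less than $R$ from $U_\alpha$ meets the ball of radius
$R+D$ about a fixed point of $U_\alpha$. By homogeneity, this ball is covered by
a number of open unit balls that does not depend on $\alpha$. So the graph that
joins $\alpha\ne\beta$ when $\dist(U_\alpha,U_\beta)<R$ has bounded degree, and a
greedy coloring uses finitely many colors.
\qed
\end{proof}

\section{Consequences of the boundedness of the Cauchy singular integral
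operator}\label{sec:consequences}
In this section and in Section~\ref{sec:proof}, $\Gamma$ and $X$ satisfy the
hypotheses of Theorem~\ref{th:main}. Write $dy=\tau(y)\,d\mu(y)$ with
$|\tau|=1$, and put $S_0:=\pi iS\overline{\tau}$. Then $S_0\in\cL(X)$ and
\begin{equation}\label{eq:rank-one}
(S_0h)(x)=\mbox{p.v.}\int_\Gamma\frac{h(y)}{y-x}\,d\mu(y),
\qquad [S_0,Z]h=\int_\Gamma h\,d\mu.
\end{equation}
If $E\subset\Gamma$ is measurable and lies in the closed disk of radius $r$ about
$t$, then for every operator $A$,
\begin{equation}\label{eq:local}
\I_E[A,Z]\I_E=\I_E[A,\psi]\I_E,
\quad\mbox{where}\quad\psi(x):=(x-t)\I_E(x),\quad|\psi|\le r.
\end{equation}

\subsection{The kernel of $[A,Z]$ for $A\in\cF(X)$}
\begin{lemma}\label{le:kernel}
If $A\in\cF(X)$, then there are $n\in\N$, $f,g\in L^1(\Gamma,\C^n)$, and
$\kappa>0$ such that $[A,Z]$ is the integral operator with kernel $(f(x),g(y))$
and
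\begin{equation}\label{eq:kernel}
\int_E\int_E|(f(x),g(y))|\,d\mu(x)\,d\mu(y)\le\kappa\,(\diam E)^2
\quad\mbox{for all measurable}\quad E\subset\Gamma.
\end{equation}
\end{lemma}
\begin{proof}
Since $X^*=X'$, the finite rank operator $[A,Z]$ has a kernel of this form with
$f\in X^n$ and $g\in(X')^n$. Let $r=\diam E$. By \eqref{eq:local}, the operator
$\I_E[A,Z]\I_E$ has norm at most $2r\|A\|$. Expanding in an Auerbach basis of its
range, we write its kernel as a sum of at most $n$ terms $e_j(x)e_j'(y)$ with
$\|e_j\|_X\|e_j'\|_{X'}\le2r\|A\|$. By H\"older's inequality, the integral in
\eqref{eq:kernel} is at most $2nr\|A\|\,\|\I_E\|_{X'}\|\I_E\|_X$. Finally,
\eqref{eq:rank-one} and \eqref{eq:local} give
$\|\I_E\|_{X'}\|\I_E\|_X=\|\I_E[S_0,Z]\I_E\|\le2r\|S_0\|$.
\qed
\end{proof}

\subsection{Equality $\omega(S)=0$}
For lattices over $\mathbb{R}^d$, the passage from a bounded singular integral to
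Muckenhoupt weights is due to Rutsky \cite{Ru}. On a curve it can be done as
follows.

\begin{lemma}\label{le:commutator}
There is a constant $C$ such that $\|[S,u]\|_{\cB(X)}\le C\|u\|_*$ for all
$u\in L^\infty$. In particular, $\omega(S)=\omega(S_0)=0$.
\end{lemma}
\begin{proof}
Let $h_0\in X$ be such that $h_1:=[S_0,u]h_0\ne0$, and let $v$ be given by
Theorem~\ref{th:KLW} for $T=S_0$. Then $v$ is not a.e.\ zero. By
\eqref{eq:rank-one} and \eqref{eq:local}, for $\Delta=\Gamma(t,r)$ and
$h\in X\cap L^2(v\,d\mu)$,
\[
\left|\int_\Delta h\,d\mu\right|^2\int_\Delta v\,d\mu
\le4C^2r^2\int_\Delta|h|^2v\,d\mu.
\]
The choice $h=|h_0|$, $\Delta=\Gamma$ shows that $v\in L^1$. The choice
$h=1/(v+\eps)$, followed by $\eps\to0$, shows that
$\int_\Delta v^{-1}d\mu\int_\Delta v\,d\mu\le4C^2r^2$. Taking $\Delta=\Gamma$
first, we see that $v>0$ a.e. Thus $[v]$ is bounded by a constant independent of
$u$ and $h_0$. By Lemma~\ref{le:CRW},
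\[
\|h_1\|_X\le C\|[S_0,u]h_0\|_{L^2(v\,d\mu)}
\le C'\|u\|_*\|h_0\|_{L^2(v\,d\mu)}\le CC'\|u\|_*\|h_0\|_X.
\]
It remains to note that $[S_0,u]=\pi i[S,u]\overline{\tau}$.
\qed
\end{proof}

\begin{corollary}\label{co:necessity}
If $A\in\cA(X)$, then $A\in\overline{\cF(X)}$ and $\omega(A)=0$.
\end{corollary}
\begin{proof}
By the Leibniz rule for commutators, $\cF(X)$ is an algebra and
$\omega(AB)\le\omega(A)\|B\|+\|A\|\omega(B)$. Also, $\omega$ is a seminorm with
$\omega(A)\le2\|A\|$. Hence $\{A:\omega(A)=0\}$ is a closed algebra. Both
algebras contain $L^\infty$, and they contain $S$ by \eqref{eq:rank-one} and
Lemma~\ref{le:commutator}.
\qed
\end{proof}

\section{Insertion of a matrix weight}\label{sec:weight}
The functions $f$ and $g$ in Lemma~\ref{le:kernel} may be unbounded. We show that
they become bounded in a moving frame of bounded mean oscillation.

\begin{theorem}\label{th:insertion}
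Let $\Gamma$ be a Carleson curve and let $f,g\in L^1(\Gamma,\C^n)$ satisfy
\eqref{eq:kernel}. Then there is a measurable map $W:\Gamma\to\cE_n$ such that
$\|W\|_*<\infty$ and the functions $W^{-1/2}f$, $W^{1/2}g$ are essentially
bounded.
\end{theorem}

For $n=1$, this is a relative of Neugebauer's theorem on inserting $A_p$ weights
\cite{N}. The proof uses reducing matrices, a standard tool for matrix weights
\cite{V}, and a nonlinear form of the averaging over dyadic grids due to Garnett
and Jones \cite{GJ}.

After a dilation, we may assume that $\diam\Gamma<1$. For a square
$Q\subset\C$ of side $\ell(Q)$ and for $V\in\cE_n$, put
\[
\langle h\rangle_Q:=\frac{1}{\ell(Q)}\int_{Q\cap\Gamma}h\,d\mu,
\qquad
\rho_V(x):=|V^{-1/2}f(x)|+|V^{1/2}g(x)|.
\]
Multiplying $f$ by a constant, we may also assume that for all squares $Q$,
\begin{equation}\label{eq:normalized}
\int_{Q\cap\Gamma}\int_{Q\cap\Gamma}|(f(x),g(y))|\,d\mu(x)\,d\mu(y)\le\ell(Q)^2.
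\end{equation}

\subsection{Correction on one square}
\begin{lemma}\label{le:step}
If $\langle\rho_V\rangle_Q\le\Lambda$, then there is $V'\in\cE_n$ such that
\[
\langle\rho_{V'}\rangle_Q<3n^{3/2},\qquad d(V,V')<\sqrt n\,\log(2+\Lambda^2).
\]
\end{lemma}
\begin{proof}
Replacing $f,g$ by $V^{-1/2}f$, $V^{1/2}g$ does not change $(f(x),g(y))$. It
turns $\rho_{V^{1/2}UV^{1/2}}$ into $\rho_U$, and
$d(V,V^{1/2}UV^{1/2})=d(I,U)$. So we may assume that $V=I$.

By John's ellipsoid theorem, there are positive semidefinite matrices $F$ and
$G$ such that
\[
|F\xi|\le\langle|(f,\xi)|\rangle_Q\le\sqrt n\,|F\xi|,\qquad
|G\xi|\le\langle|(g,\xi)|\rangle_Q\le\sqrt n\,|G\xi|,\qquad\xi\in\C^n.
\]
Then $\|F\|,\|G\|\le\Lambda$. If $|\xi|=1$, then
\[
|GF\xi|\le\langle|(g,F\xi)|\rangle_Q\le\langle|Fg|\rangle_Q\le1,
\]
where the last step uses $|Fg(y)|\le\langle|(f,g(y))|\rangle_Q$ and
\eqref{eq:normalized}. Put
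\[
V':=F^2+(I+G^2)^{-1}.
\]
Since $(1+\Lambda^2)^{-1}I\le V'\le(1+\Lambda^2)I$, the estimate for $d(I,V')$
holds. Further, $F^2\le V'$ and $GV'G=GF^2G+G^2(I+G^2)^{-1}\le2I$. Hence
$\|F(V')^{-1/2}\|\le1$ and $\|G(V')^{1/2}\|\le\sqrt2$. Summing over an
orthonormal basis $\{e_j\}$ of $\C^n$, we obtain
\[
\langle\rho_{V'}\rangle_Q
\le\sum_{j=1}^n\Big(\big\langle|(f,(V')^{-1/2}e_j)|\big\rangle_Q
+\big\langle|(g,(V')^{1/2}e_j)|\big\rangle_Q\Big)
\le(1+\sqrt2)\,n^{3/2},
\]
which completes the proof.
\qed
\end{proof}

\subsection{A stopping time construction}
Fix a dense sequence in $\cE_n$ that contains $I$, and put
\[
C_0:=3n^{3/2}+\int_\Gamma\rho_I\,d\mu,\qquad C_1:=\sqrt n\,\log(2+16C_0^2).
\]
Let $\sigma$ be uniformly distributed in $[0,1)^2$. Consider the half-open dyadic
squares of side $2^{-k}$, $k\ge0$, translated by $\sigma$, and let
$Q_k^\sigma(x)$ be the one of side $2^{-k}$ that contains $x$. We attach to each
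square $Q$ a matrix $V_Q$ with
\begin{equation}\label{eq:invariant}
\langle\rho_{V_Q}\rangle_Q\le2C_0.
\end{equation}
If $\ell(Q)=1$, put $V_Q:=I$. Let $Q$ have parent $\widehat Q$. If
$\langle\rho_{V_{\widehat Q}}\rangle_Q\le2C_0$, put $V_Q:=V_{\widehat Q}$.
Otherwise, call $Q$ a \emph{stopping square}. In this case
$\langle\rho_{V_{\widehat Q}}\rangle_Q\le4C_0$ by \eqref{eq:invariant} for
$\widehat Q$. By Lemma~\ref{le:step}, the open set
\[
\{V\in\cE_n:\ \langle\rho_V\rangle_Q<C_0,\ d(V,V_{\widehat Q})<C_1\}
\]
is nonempty, and we let $V_Q$ be the first term of our sequence that lies in it.
Put $V_k^\sigma(x):=V_{Q_k^\sigma(x)}$. By induction on $k$, this is a Borel
function of $(x,\sigma)$.

\begin{lemma}\label{le:stopping}
For every $\sigma$ and a.e.\ $x\in\Gamma$, the sequence $V_k^\sigma(x)$ is
eventually equal to a matrix $V^\sigma(x)$. For every square $Q$ of the grid,
\begin{equation}\label{eq:dyadic-BMO}
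\int_{Q\cap\Gamma}d(V^\sigma(x),V_Q)\,d\mu(x)\le4C_1C_\Gamma\,\ell(Q).
\end{equation}
Moreover, $\rho_{V^\sigma(x)}(x)\le8C_0$ for a.e.\ $(x,\sigma)$.
\end{lemma}
\begin{proof}
If $R$ is maximal among the stopping squares strictly contained in $Q$, then
$V_{\widehat R}=V_Q$, and so
$2C_0\,\ell(R)<\int_{R\cap\Gamma}\rho_{V_Q}\,d\mu$. Hence the sum of the sides of
these squares is at most $\ell(Q)$. It is at most $\ell(Q)/2$ if $Q$ is itself a
stopping square. By iteration, the sum of the sides of all stopping squares
$R\subsetneq Q$ is at most $2\ell(Q)$. Since
$\mu(R\cap\Gamma)\le2C_\Gamma\ell(R)$, the number of such squares containing $x$
has integral at most $4C_\Gamma\ell(Q)$ over $Q\cap\Gamma$. Each of them moves
the matrix by less than $C_1$. This proves the first two assertions.

For fixed $x$, the binary digits of the coordinates of $x-\sigma$ modulo $1$ are
independent and uniformly distributed. Hence, almost surely, $Q_k^\sigma(x)$
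contains the open disk of radius $2^{-k-2}$ about $x$ for infinitely many $k$.
For all large $k$ of this kind, the set $Q_k^\sigma(x)\cap\Gamma$ has measure at
least $2^{-k-2}$ and lies in $\Gamma(x,2^{1-k})$. By \eqref{eq:invariant}, the
mean value of $\rho_{V_k^\sigma(x)}$ over this set is at most $8C_0$. Almost
every $x$ is a Lebesgue point of $\rho_V$ for all terms $V$ of our dense
sequence, and the last assertion follows.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:insertion}}
Here $\E$ denotes the expectation in $\sigma$. Applying \eqref{eq:dyadic-BMO} to
the unit squares, we see that $\E\,d(V^\sigma(x),I)<\infty$ for a.e.\ $x$. Let
$W(x)$ be the barycenter of the random variable $\sigma\mapsto V^\sigma(x)$. The
map $W$ is measurable because the barycenter is continuous in the metric
$\E\,d(\cdot,\cdot)$. For a.e.\ $x$, the matrix $V^\sigma(x)$ lies almost surely
in the closed geodesically convex set
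\[
\{V\in\cE_n:\ |V^{-1/2}f(x)|\le8C_0,\ |V^{1/2}g(x)|\le8C_0\}.
\]
By Lemma~\ref{le:barycenter}, so does $W(x)$.

To estimate $\|W\|_*$, it suffices to consider portions $\Delta=\Gamma(t,r)$
with $2^{-k-1}<r\le2^{-k}$, $k\ge0$. Such a portion meets at most nine squares of
side $2^{-k}$. Hence \eqref{eq:dyadic-BMO} gives
\begin{equation}\label{eq:small-scales}
\int_\Delta d(V^\sigma(x),V_k^\sigma(x))\,d\mu(x)\le72\,C_1C_\Gamma\,r.
\end{equation}
Let $x,y\in\Delta$. We have $V_j^\sigma(x)=V_j^\sigma(y)$ if $j=0$ or
$Q_j^\sigma(x)=Q_j^\sigma(y)$. Therefore
\[
d(V_k^\sigma(x),V_k^\sigma(y))
\le2C_1\,\#\{1\le j\le k:\ Q_j^\sigma(x)\ne Q_j^\sigma(y)\}.
\]
The probability that $Q_j^\sigma(x)\ne Q_j^\sigma(y)$ is at most
$2^{j+1}|x-y|\le2^{j+2-k}$. Thus
\begin{equation}\label{eq:large-scales}
\E\,d(V_k^\sigma(x),V_k^\sigma(y))\le16\,C_1.
\end{equation}
By Lemma~\ref{le:barycenter}, $d(W(x),W(y))\le\E\,d(V^\sigma(x),V^\sigma(y))$.
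The triangle inequality and \eqref{eq:small-scales}--\eqref{eq:large-scales} now
yield
\[
\frac{1}{\mu(\Delta)^2}\int_\Delta\int_\Delta d(W(x),W(y))\,d\mu(x)\,d\mu(y)
\le144\,C_1C_\Gamma\,\frac{r}{\mu(\Delta)}+16\,C_1.
\]
Since $r/\mu(\Delta)\le2/\diam\Gamma$, we conclude that $\|W\|_*<\infty$.
\qed

\section{Proofs of the main results}\label{sec:proof}
\subsection{Multiplication operators}
\begin{lemma}\label{le:multiplication}
If $T\in\cB(X)$ commutes with $Z$, then $T$ is the operator of multiplication by
a function $a\in L^\infty$.
\end{lemma}
\begin{proof}
The operator $T$ commutes with the rational functions that have no poles on
$\Gamma$. Since $\Gamma$ has zero area, they are dense in $C(\Gamma)$ by the
Hartogs-Rosenthal theorem. Put $a:=T1$. Then $Th=ah$ for $h\in C(\Gamma)$. This
extends to all $h\in X$, because $C(\Gamma)$ is dense in $X$ and norm convergence
implies convergence in measure. Testing on indicators, we get $|a|\le\|T\|$ a.e.
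\qed
\end{proof}

\subsection{Localization along a matrix weight}\label{sub:localization}
Fix a map $W:\Gamma\to\cE_n$ with $\|W\|_*<\infty$ and a number $\delta>0$. Let
$M$ be as in Lemma~\ref{le:cover}, choose $L\ge1$ with
$4\pi M\|W\|_*\le L\delta$, and take the corresponding cover $\{U_\alpha\}$ and
number $D$. Define the following functions on $\Gamma$:
\[
\varphi_\alpha(x):=\max\left\{0,\ 1-\frac{\dist(W(x),U_\alpha)}{L}\right\},
\qquad
p_\alpha:=\I_{\{\varphi_\alpha=1\}},\qquad q_\alpha:=\I_{\{\varphi_\alpha>0\}}.
\]
At each point, at least one $p_\alpha$ equals $1$ and at most $M$ of the
$\varphi_\alpha$ are nonzero. Let $\theta_\alpha$ be independent random variables,
uniformly distributed in $[0,2\pi]$. Put
\[
u_\theta:=\exp\Big(i\sum_\alpha\theta_\alpha\varphi_\alpha\Big),
\qquad
\Phi(T)h:=\E\big[u_\theta\,T(\overline{u_\theta}\,h)\big],
\qquad T\in\cB(X),\ h\in X.
\]
By dominated convergence, the integrand is a continuous $X$-valued function of
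$\theta$ in the product topology. So $\Phi$ is a well defined linear contraction
on $\cB(X)$, and
\begin{equation}\label{eq:bimodule}
\Phi(aTb)=a\,\Phi(T)\,b,\qquad a,b\in L^\infty.
\end{equation}

\begin{lemma}\label{le:averaging}
For all $T\in\cB(X)$ and all $\alpha$,
\[
\|\Phi(T)-T\|\le\omega_\delta(T),\qquad
p_\alpha\Phi(T)=p_\alpha\Phi(T)\,q_\alpha.
\]
\end{lemma}
\begin{proof}
For given $x$ and $y$, at most $2M$ of the differences
$\varphi_\alpha(x)-\varphi_\alpha(y)$ are nonzero. Hence
\[
|u_\theta(x)-u_\theta(y)|\le\frac{4\pi M}{L}\,d(W(x),W(y)),
\]
and $\|u_\theta\|_*\le\delta$ for every $\theta$. Consequently,
$\|u_\theta T\overline{u_\theta}-T\|=\|[T,u_\theta]\|\le\omega_\delta(T)$, which
gives the first assertion. The operator
$p_\alpha u_\theta T\overline{u_\theta}(1-q_\alpha)$ is the product of
$e^{i\theta_\alpha}$ and an operator that does not depend on $\theta_\alpha$. So
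its expectation is zero.
\qed
\end{proof}

The integral defining $\Phi(S_0)$ involves infinitely many parameters and
converges only in the strong operator topology. The next lemma therefore requires
a proof.

\begin{lemma}\label{le:PhiS}
One has $\Phi(S_0)\in\cL(X)$.
\end{lemma}
\begin{proof}
Let $\eps>0$. By Lemma~\ref{le:commutator}, there is $\delta'>0$ with
$\omega_{\delta'}(S_0)<\eps$. Repeat the above construction with the same $W$ and
with $\delta'$ in place of $\delta$, marking the resulting objects by primes. Put
$S':=\Phi'(S_0)$. By Lemma~\ref{le:averaging}, $\|S_0-S'\|<\eps$.

Let $r_\beta$ be the indicator of the set
$\{x:\dist(W(x),U_\beta)<D'+L'\}$. If $p_\beta p'_\gamma\ne0$, then $U_\beta$
meets $U'_\gamma$, and so $q'_\gamma\le r_\beta$. Since
$p'_\gamma S'=p'_\gamma S'q'_\gamma$, it follows that
$p'_\gamma p_\beta S'(1-r_\beta)=0$ for all $\gamma$. Hence
$p_\beta S'=p_\beta S'r_\beta$, and
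\begin{equation}\label{eq:finite-dependence}
p_\beta\,u_\theta S'\overline{u_\theta}
=(p_\beta u_\theta)\,S'\,(r_\beta\overline{u_\theta}).
\end{equation}
The right-hand side depends only on the variables $\theta_\alpha$ with $\alpha$ in
\[
J_\beta:=\{\alpha:\ \dist(U_\alpha,U_\beta)<L+D'+L'\}.
\]

Apply Lemma~\ref{le:cover} with $R=2(L+D'+L')+D$ to obtain a coloring
$\alpha\mapsto k(\alpha)\in\{1,\dots,K\}$. For every $\beta$, the indices in
$J_\beta$ have pairwise different colors. Let $\eta_1,\dots,\eta_K$ be
independent and uniformly distributed in $[0,2\pi]$. Define $\Psi$ in the same
way as $\Phi$, but with $\theta_\alpha:=\eta_{k(\alpha)}$. The variables
$\theta_\alpha$, $\alpha\in J_\beta$, have the same joint distribution in both
definitions. By \eqref{eq:finite-dependence},
$p_\beta\Phi(S')=p_\beta\Psi(S')$ for all $\beta$, that is, $\Phi(S')=\Psi(S')$.
Since $\Phi$ and $\Psi$ are contractions,
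\[
\|\Phi(S_0)-\Psi(S_0)\|\le2\|S_0-S'\|<2\eps.
\]
Finally, $\sum_\alpha\varphi_\alpha\le M$, so the map
$\eta\mapsto\exp(i\sum_\alpha\eta_{k(\alpha)}\varphi_\alpha)$ is continuous from
$[0,2\pi]^K$ to $L^\infty$. Thus $\Psi(S_0)$ is the integral of a norm continuous
function with values in $\cL(X)$, and it belongs to $\cL(X)$. As $\eps$ is
arbitrary, the lemma follows.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $A\in\cF(X)$ and $\delta>0$. Take $f,g$ from Lemma~\ref{le:kernel} and $W$
from Theorem~\ref{th:insertion}, and construct $\Phi$ as in
Subsection~\ref{sub:localization}. We claim that
\begin{equation}\label{eq:claim}
\Phi(A)\in\cL(X).
\end{equation}

Choose matrices $V_\alpha\in U_\alpha$ and measurable indicator functions
$\widetilde p_\alpha\le p_\alpha$ with $\sum_\alpha\widetilde p_\alpha=1$. Take a
coloring $\alpha\mapsto k(\alpha)\in\{1,\dots,K\}$ from Lemma~\ref{le:cover} with
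$R=2L$. Then $q_\alpha q_\beta=0$ for distinct indices of the same color. Put
\[
f^{(k)}:=\sum_{k(\alpha)=k}\widetilde p_\alpha\,V_\alpha^{-1/2}f,
\qquad
g^{(k)}:=\sum_{k(\alpha)=k}q_\alpha\,V_\alpha^{1/2}g,
\qquad k=1,\dots,K.
\]
At each point, each sum has at most one nonzero term. Moreover,
$d(W(x),V_\alpha)\le D+L$ whenever $q_\alpha(x)=1$. By \eqref{eq:comparison} and
Theorem~\ref{th:insertion}, the vector functions $f^{(k)}$ and $g^{(k)}$ are
bounded. Using their components, define
\[
B:=\sum_{k=1}^K\sum_{j=1}^nf^{(k)}_j\,S_0\,\overline{g^{(k)}_j}.
\]
By \eqref{eq:rank-one}, the operator $[B,Z]$ has the kernel
$\sum_k(f^{(k)}(x),g^{(k)}(y))$. If $\widetilde p_\alpha(x)=q_\alpha(y)=1$, then
only the color $k(\alpha)$ contributes to this sum, and the sum equals
\[
\big(V_\alpha^{-1/2}f(x),V_\alpha^{1/2}g(y)\big)=(f(x),g(y)).
\]
Thus $\widetilde p_\alpha[A-B,Z]q_\alpha=0$ for every $\alpha$. By
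\eqref{eq:bimodule} and Lemma~\ref{le:averaging},
\[
\widetilde p_\alpha\,[\Phi(A-B),Z]
=\widetilde p_\alpha\,\Phi([A-B,Z])
=\Phi\big(\widetilde p_\alpha[A-B,Z]q_\alpha\big)=0.
\]
So $\Phi(A-B)$ commutes with $Z$. By Lemma~\ref{le:multiplication}, it is the
multiplication by some $a\in L^\infty$. Therefore
\[
\Phi(A)=a+\sum_{k=1}^K\sum_{j=1}^nf^{(k)}_j\,\Phi(S_0)\,\overline{g^{(k)}_j},
\]
and \eqref{eq:claim} follows from Lemma~\ref{le:PhiS}.

By \eqref{eq:claim} and Lemma~\ref{le:averaging},
$\dist(A,\cL(X))\le\omega_\delta(A)$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:upper}
\dist(A,\cL(X))\le\omega(A).
\end{equation}
Both sides are continuous in $A$, so \eqref{eq:upper} holds for all
$A\in\overline{\cF(X)}$. Together with Corollary~\ref{co:necessity} and the
inclusion $\cL(X)\subset\cA(X)$, this proves \eqref{eq:description} and the upper
bound in \eqref{eq:distance}. The lower bound holds because
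$\omega(A)=\omega(A-T)\le2\|A-T\|$ for all $T\in\cA(X)$.

Now let $A\in\cA(X)^{N\times N}$ be invertible on $X^N$. Choose operator matrices
$A_j\to A$ whose entries are finite sums of products of $S$ and bounded
functions. For large $j$, they are invertible and $A_j^{-1}\to A^{-1}$. For
$u\in L^\infty$, acting diagonally on $X^N$,
\[
[A_j^{-1},u]=-A_j^{-1}\,[A_j,u]\,A_j^{-1}.
\]
With $u=Z$, this shows that the entries of $A_j^{-1}$ lie in $\cF(X)$. With
general $u$, it shows that $\omega$ vanishes on them, since it vanishes on the
entries of $A_j$. By \eqref{eq:description}, $A_j^{-1}\in\cA(X)^{N\times N}$, and
hence $A^{-1}\in\cA(X)^{N\times N}$.
\qed

\subsection{Proofs of Theorems~\ref{th:BH} and~\ref{th:Wiener}}
Let $\Gamma=\T$ and $P_-:=I-P$. The range of $P$ is $H[X]$
\cite[Lemma~1.1]{KS}. For $A\in\cB(H[X])$, regard $AP$ as an operator on $X$. If
$B$ is a product of copies of $P$ and bounded functions, then $PB|_{H[X]}$ is a
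product of Toeplitz operators. Conversely, $T_aP=PaP$. Hence
\begin{equation}\label{eq:corner}
A\in\cT(X)\quad\Longleftrightarrow\quad AP\in\cA(X).
\end{equation}

Since $[P,Z]$ has rank one, $AP\in\cF(X)$ if and only if $[A,T_{\chi_1}]$ has
finite rank. This is equivalent to $A$ having finite displacement rank, because
$T_{\chi_{-1}}AT_{\chi_1}-A=T_{\chi_{-1}}[A,T_{\chi_1}]$ and the kernel of
$T_{\chi_{-1}}$ is one-dimensional. Also, $P\cF(X)P\subset\cF(X)$. Thus condition
(a) means that $AP\in\overline{\cF(X)}$. Next,
\[
[AP,u]=[A,T_u]P+APuP_--P_-uPAP.
\]
By Lemma~\ref{le:commutator}, the norms of $PuP_-=[P,u]P_-$ and
$P_-uP=P_-[u,P]$ do not exceed $C\|u\|_*$. Thus condition (b) means that
$\omega(AP)=0$. Theorem~\ref{th:BH} now follows from \eqref{eq:description} and
\eqref{eq:corner}.

If $A\in\cT(X)^{N\times N}$ is invertible, then $AP+P_-$ is an invertible
operator in $\cA(X)^{N\times N}$ with the inverse $A^{-1}P+P_-$. By
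Theorem~\ref{th:main} and \eqref{eq:corner}, $A^{-1}\in\cT(X)^{N\times N}$.

Finally, let $A$ be Fredholm of index $\nu$, and put
$Y:=\operatorname{diag}(T_{\chi_\nu},I,\dots,I)$. Then $AY$ has index zero. The
Fourier coefficients separate the points of its kernel. Analytic polynomials are
dense in $H[X]$ \cite[Lemma~2.3]{KS}, so its range has a complement spanned by
vector polynomials. Hence $AY+F$ is invertible for some $F$ whose entries are
finite linear combinations of the operators
\[
h\mapsto\widehat h(k)\chi_j
=T_{\chi_j}(I-T_{\chi_1}T_{\chi_{-1}})T_{\chi_{-k}}h,\qquad j,k\ge0.
\]
By the previous paragraph, $R:=Y(AY+F)^{-1}$ belongs to $\cT(X)^{N\times N}$.
Clearly, $AR-I$ has finite rank. Since $A$ is invertible modulo finite rank
operators, $RA-I$ has finite rank as well.
\qed

\section{Applications and examples}\label{sec:applications}
\subsection{Lebesgue, variable Lebesgue, and Lorentz spaces}
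For a weight $w$, let $X(w)$ be the space with the norm $\|hw\|_X$.
Theorem~\ref{th:main} applies to $L^p(\Gamma,w)$ for $1<p<\infty$, every Carleson
curve $\Gamma$, and every Muckenhoupt weight $w\in A_p(\Gamma)$ (see \cite{BK}).
On the circle, Theorems~\ref{th:BH}--\ref{th:main} also apply to the variable
Lebesgue spaces $L^{p(\cdot)}$ with log-H\"older continuous
$p:\T\to(1,\infty)$, and to the Lorentz spaces $L^{p,q}(w)$ with $1<p<\infty$,
$1\le q<\infty$, $w\in A_p(\T)$ (see \cite[Sections~5--6]{KS}). The last family
includes non-reflexive spaces.

Since $PbSc|_{H[X]}=2T_bT_c-T_{bc}$, Theorem~\ref{th:Wiener} and the equality
$\cA(X)=\cL(X)$ give the following replacement for the Wiener-Hopf formula, in
which only bounded functions occur.

\begin{corollary}
Let $X$ be as in Theorem~\ref{th:BH} and let $a\in(L^\infty)^{N\times N}$. If the
block Toeplitz operator $T_a$ is invertible on $H[X]^N$, then for every $\eps>0$
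there are finitely many $b_j,c_j\in(L^\infty)^{N\times N}$ such that
$\|T_a^{-1}-\sum_jT_{b_j}T_{c_j}\|<\eps$.
\end{corollary}

\subsection{Independence of the weight}
The spectra of singular integral operators with piecewise continuous coefficients
depend strongly on the weight \cite{BK}. The full algebra does not.

\begin{corollary}\label{co:weight}
Let $X$ and $X(w)$ be separable Banach function spaces over a Carleson curve, and
let $S$ be bounded on both. Then $A\mapsto wAw^{-1}$ is an isometric isomorphism
of $\cA(X(w))$ onto $\cA(X)$. In particular, $wSw^{-1}\in\cA(X)$, and
$\cA(L^2(\T,w))$ is a $C^*$-algebra for every $w\in A_2(\T)$.
\end{corollary}
\begin{proof}
This map is an isometric isomorphism of $\cB(X(w))$ onto $\cB(X)$ that fixes all
multiplication operators. It therefore preserves the right-hand side of
\eqref{eq:description}. For the last assertion, note that $S$ is self-adjoint on
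$L^2(\T)$.
\qed
\end{proof}

\subsection{Neither condition in \eqref{eq:description} can be dropped}
Let $\Gamma=[-1,1]$ and $X=L^p$, $1<p<\infty$. Put
\[
E_k:=[2^{-k},2^{-k}+4^{-k}],\qquad
f:=\sum_{k\ge1}2^{k/p}\,\I_{E_k},\qquad A:=fS\,\I_{[-1,0]}.
\]
For $x>0$, we have
$|S(\I_{[-1,0]}h)(x)|\le(Hh)(x):=\pi^{-1}\int_{-1}^0|h(y)|(x-y)^{-1}dy$. Since
$Hh$ decreases, Hilbert's inequality gives
\[
\|Ah\|_{L^p}^p\le\sum_{k\ge1}2^{-k}(Hh)(2^{-k})^p
\le2\|Hh\|_{L^p(0,1)}^p\le C\|h\|_{L^p}^p.
\]
So $A$ is bounded, and $[A,Z]$ has rank one. The truncated logarithms
\[
u_k(x):=\min\left\{1,\ \frac{1}{k\log2}\,\log^+\frac{2^{-k}}{|x-2^{-k}|}\right\}
\]
equal $1$ on $E_k$, vanish on $[-1,0]$, and satisfy $\|u_k\|_*\le C/k$. For the
unit vectors $h_k:=2^{k/p}\I_{[-2^{-k},0]}$, we have $|Sh_k|\ge2^{k/p}/(3\pi)$ on
$E_k$. Hence $\|[A,u_k]h_k\|_{L^p}=\|u_kAh_k\|_{L^p}\ge1/(3\pi)$. Thus
$\omega(A)>0$ and $A\in\cF(X)\setminus\cA(X)$.

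For the other condition, let $X=L^2(\T)$ and $A\chi_k:=(1+k^2)^i\chi_k$. This is
a Calder\'on-Zygmund operator, so $\omega(A)=0$ by the argument of
Lemma~\ref{le:CRW}. For every $T\in\cA(X)$, the sequence $\chi_{-k}T\chi_k$
converges strongly as $k\to\infty$, because this is so for the generators. The
sequence $\chi_{-k}A\chi_k1=(1+k^2)^i$ diverges. Hence $A\notin\cA(X)$.

\subsection{Smaller classes of symbols}
In Theorem~\ref{th:Wiener}, the symbol algebra $L^\infty$ cannot be replaced by
an arbitrary unital $C^*$-subalgebra. Let $E\subset\T$ be the union of two
disjoint closed arcs with endpoints $t_1,t_2$ and $t_3,t_4$, and let
$X=L^2(\T,w)$ with
\[
w(t):=|(t-t_1)(t-t_2)|^{1/4}\,|(t-t_3)(t-t_4)|^{-1/4}.
\]
By the Gohberg-Krupnik theorem (see \cite{BK,BS06}), the essential spectrum of
$T:=T_{\I_E}$ is the boundary of a lens with vertices $0$ and $1$. The symbol
curve runs along this boundary twice, in opposite directions. So $T-\frac12I$ has
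index zero, and it is invertible by Coburn's lemma. The point $\frac12$ lies in a
bounded component of the resolvent set. By the maximum principle,
$(T-\frac12I)^{-1}$ is not a norm limit of polynomials in $T$. It therefore lies
outside the algebra generated by the Toeplitz operators with symbols in
$\operatorname{span}\{1,\I_E\}$, although it belongs to $\cT(X)$ by
Theorem~\ref{th:Wiener}.

\end{document}
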